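\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\title[The proper potential from one degeneration]{The proper Landau--Ginzburg potential from one degeneration and the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~You proved that the proper Landau--Ginzburg potential of a smooth projective variety with a smooth nef anticanonical divisor is given by the inverse of the relative mirror map. We give a short proof. We degenerate to the normal cone of the divisor and move the point constraint of the quantum period into the $\PP^1$-bundle. The degeneration formula then becomes, term by term, the binomial expansion of a power of the potential, and a residue computation finishes the proof. We use no mirror theorem, no negative contact orders, and no WDVV or topological recursion relations.
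\end{abstract}

\maketitle

\section{The theorem}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $D\subset X$ be a smooth anticanonical divisor. For an effective class $\beta\in H_2(X,\mathbb Z)$ with $d=D\cdot\beta\geq 2$, put
\[
G_\beta=\big\langle \pt\,\psi^{d-2}\big\rangle^{X}_{0,1,\beta},
\qquad
N_\beta=\big\langle \pt_{d-1},[1]_1\big\rangle^{(X,D)}_{0,2,\beta}.
\]
The absolute invariants $G_\beta$ are the coefficients of the quantum period of $X$. The relative invariant $N_\beta$ is the virtual count of rational curves that meet $D$ with order $d-1$ at a fixed point and with order $1$ at a free point.

Let $\Lambda$ be the Novikov ring of formal sums $\sum a_\beta q^\beta$, with $a_\beta\in\mathbb Q$ and $\beta$ effective. We use a second copy of $\Lambda$ with variable $y$. Define
\[
F(q)=1+\sum_{D\cdot\beta\geq2}(D\cdot\beta-1)\,N_\beta\,q^\beta,
\qquad
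g(y)=\sum_{D\cdot\beta\geq2}(D\cdot\beta-1)!\,G_\beta\,y^\beta .
\]
The \emph{proper Landau--Ginzburg potential} of \cite[Definition 1.1]{You22} is $W=\vartheta_1=x^{-1}F(q)$, where one sets $q^\beta=(tx)^{D\cdot\beta}$. We keep the curve classes separate throughout. The \emph{relative mirror map} is the substitution
\begin{equation}\label{eq:mirror}
q^\beta=y^\beta e^{(D\cdot\beta)\,g(y)}.
\end{equation}
It is the identity up to terms of higher degree with respect to an ample class, so it has an inverse $y=y(q)$.

\begin{theorem}\label{thm:main}
Assume that $D$ is nef, or only that $D\cdot C\geq0$ for every rational curve $C\subset D$. Then $F(q)=\exp g(y(q))$. In other words,
\[
W=x^{-1}\exp g(y(q)).
\]
\end{theorem}

For nef $D$ this is the main theorem of You's paper \cite[Theorem 5.1]{You22}. We deduce it from the following identity, in which $[q^\beta]$ denotes the coefficient of $q^\beta$.

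\begin{proposition}\label{prop:period}
Under the same hypothesis, if $d=D\cdot\beta\geq2$, then
\[
d!\,G_\beta=[q^\beta]\,F(q)^d .
\]
\end{proposition}

\section{Earlier proofs, and what is new}

Gr\"afnitz, Ruddat and Zaslow \cite{GRZ} computed $W$ for toric del Pezzo surfaces. In arbitrary dimension I know of three routes to the theorem.

\begin{enumerate}
\item You's proof \cite{You22} applies the extended relative mirror theorem of Fan, Tseng and You \cite{FTY}. It requires the evaluation of several families of invariants with arbitrarily many negative contact orders.

\item Wang and You \cite{WY} gave a simpler computation. They prove a correspondence with orbifold invariants of a $\PP^1$-bundle over $X$, convert these to local invariants of a rank two bundle, and apply Brown's mirror theorem for toric bundles. A logarithmic form of their correspondence is in \cite{WY26}.

\item Johnston \cite{Joh}, for Fano $X$, and You \cite{You25}, for nef $D$, show that $d!\,G_\beta$ is a $\vartheta_0$-coefficient of $\vartheta_1^d$ in the intrinsic mirror algebra. This coefficient is a $(d+1)$-pointed relative descendant invariant. Both give arguments by degeneration, and \cite{You25} also treats non-nef $D$, with correction terms. Lagrange inversion relates periods to the mirror map; see \cite{BGL}, \cite{GRZZ} and \cite[\S7]{You25}. Together these results yield the theorem without a mirror theorem. However, the passage from the descendant invariant to the two-point series $F$ goes through the mirror algebra. It needs punctured invariants, their recursion and associativity relations, and the formula for the structure constants in terms of two-point invariants \cite{Wang,You22}.
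\end{enumerate}

What is new here is the proof of Proposition~\ref{prop:period}, not its statement or the inversion step. We pass from $G_\beta$ to the numbers $N_\beta$ in a single application of the degeneration formula. No other invariant of $(X,D)$ has to be computed, and the mirror algebra does not appear. Beyond the basic properties of relative stable maps and their virtual classes, we use two standard results: the degeneration formula, stated as \eqref{eq:deg} below, and the fact that a smooth projective variety with trivial canonical bundle is not covered by rational curves.

Several ideas come from elsewhere. The shape of the graphs that survive was suggested by the combs in Gathmann's recursion \cite{Gat}. Moving insertions into the $\PP^1$-bundle is a technique of Maulik and Pandharipande \cite{MP}. Nefness is used to eliminate degeneration graphs by van Garrel, Graber and Ruddat \cite{vGGR}. Tonkonog's neck-stretching proof of the period identity for monotone Lagrangian tori \cite{Ton} is a symplectic analogue of the argument.

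\section{An integral on $\PP^1$}

The following number is known from the work of Okounkov and Pandharipande \cite{OP}. We include a direct proof.

\begin{lemma}\label{lem:P1}
Let $r\geq1$, let $m_1,\dots,m_r$ be positive integers, and put $m=\sum m_i$. Let $M$ be the space of connected genus zero relative stable maps to $(\PP^1,\infty)$ with labelled relative markings $x_1,\dots,x_r$ of orders $m_1,\dots,m_r$, and one interior marking $x_0$ that maps to $0$. Its virtual dimension is $m+r-2$. If $\psi$ is the cotangent class at $x_0$, then
\[
\int_{[M]^{\vir}}\psi^{m+r-2}=\frac1{m!}.
\]
\end{lemma}

\begin{proof}
We map $M$ to a weighted projective stack by recording the poles and the numerator of a rational function.

Given a point of $M$, let $f\colon C\to\PP^1$ be the map to the unexpanded target, and let $C_0$ be the component containing $x_0$. Call the connected components of $\overline{C\setminus C_0}$ \emph{tails}. Since contact orders match at nodes, a tail $T$ attached at $a\in C_0$ satisfies
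\begin{equation}\label{eq:tail}
(\text{pole order of $f|_{C_0}$ at $a$})+\deg f|_T=\sum_{x_i\in T}m_i .
\end{equation}

Choose a nonzero $\xi\in T_{x_0}C=\OO_C(x_0)|_{x_0}$. As $H^1(C,\OO_C)=0$, there is a unique $z\in H^0(C,\OO_C(x_0))$ with principal part $\xi$ and $z(x_r)=0$. The function $z$ is a coordinate on $C_0$ and is constant on each tail. Put $z_i=z(x_i)$ for $1\leq i\leq r$. By \eqref{eq:tail} and $f(x_0)=0$,
\begin{equation}\label{eq:f}
f|_{C_0}=\frac{Q(z)}{\prod_i(z-z_i)^{m_i}},
\qquad Q(z)=c_1z^{m-1}+\dots+c_m .
\end{equation}
The construction of $z$ works in families, and the $c_k$ are Laurent coefficients of $f\prod(z-z_i)^{m_i}$ at $x_0$. So the $z_i$ and $c_k$ vary algebraically. They are homogeneous in $\xi$ of degrees $1$ and $k$ respectively. Thus they are sections of $L$ and $L^{\otimes k}$, where $L$ is the cotangent line bundle at $x_0$.

These sections have no common zero. Indeed, if $Q=0$, then $C_0$ is contracted to $0$. By stability it has at least two tails, each of positive degree. By \eqref{eq:tail} each contains a relative marking, so the $z_i$ are not all equal. We obtain a morphism to a weighted projective stack of dimension $m+r-2$,
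\[
\Phi=[z_1:\dots:z_{r-1}:c_1:\dots:c_m]\colon\
M\longrightarrow \mathbb W=\PP(\underbrace{1,\dots,1}_{r-1},1,2,\dots,m),
\]
with $\Phi^*\OO(1)=L$.

Let $U\subset\mathbb W$ be the dense open set where $z_1,\dots,z_r$ are distinct and are not roots of $Q$. Over $U$ the map $f|_{C_0}$ already has degree $m$. Any tail would then have degree zero and at most one marking. It would consist of contracted components and trivial cylinders in the expanded target, so stability forces $C=C_0$. Hence $\Phi$ is an isomorphism over $U$, with inverse given by \eqref{eq:f}. In particular $M$ is smooth of the expected dimension there, and so $\Phi_*[M]^{\vir}=[\mathbb W]$. The integral is therefore $\int_{\mathbb W}c_1(\OO(1))^{m+r-2}$. This is the reciprocal of the product of the weights, which is $1/m!$.
\end{proof}

\section{Proof of Proposition \ref{prop:period}}

We take $D$ to be connected, as in \cite{You22}. The remark at the end of the section covers the disconnected case.

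By adjunction $K_D$ is trivial. A rational curve through a very general point of $D$ would be free \cite[II.3.11]{Kol}, and so would have degree at least $2$ on $-K_D$. We may therefore fix
\[
\text{\emph{a point $p\in D$ that lies on no rational curve contained in $D$.}}
\]

\subsection*{The degeneration formula}
The blow-up of $X\times\mathbb A^1$ along $D\times 0$ degenerates $X$ to $X\cup P$. Here $\pi\colon P=\PP(\mathcal N\oplus\OO_D)\to D$ is the projective completion of $\mathcal N=\OO_X(D)|_D$. It has two disjoint sections: $D_0$, along which it is glued to $D\subset X$, and $D_\infty$. Their normal bundles are $\mathcal N^{-1}$ and $\mathcal N$ respectively, and
\begin{equation}\label{eq:P}
D_\infty=D_0+\pi^*c_1(\mathcal N),\qquad -K_P=D_0+D_\infty .
\end{equation}
The strict transform of $p\times\mathbb A^1$ is a section of the family. It meets the central fibre at the point $\tilde p\in D_\infty$ over $p$. We use this section to specialize the point constraint in $G_\beta$.

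The degeneration formula is a sum over isomorphism classes of decorated trees $\Gamma$ of the following kind.
\begin{itemize}
\item Each vertex has type $X$ or $P$. Each edge $e$ joins vertices of different types and has an integer weight $w_e\geq1$.
\item Each vertex $v$ has a curve class $\beta_v$ on $X$ or $P$. Its intersection number with $D$ or $D_0$, respectively, is the sum of the weights at $v$. The images of the $\beta_v$ in $H_2(X,\mathbb Z)$ add up to $\beta$.
\item One $P$-vertex $o$, the \emph{root}, carries the marked point.
\end{itemize}
Let $\ell_v$ be the number of edges at $v$. Let $M_v$ be the space of connected genus zero relative stable maps to $(X,D)$ or $(P,D_0)$ of class $\beta_v$, with a relative marking of order $w_e$ for each edge $e$ at $v$. The space $M_o$ also has the interior marking $x_0$. Evaluation at the relative markings gives homology classes on $D^{\ell_v}$:
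\[
Z_o=\ev_*\big(\psi^{d-2}\ev_{x_0}^*[\tilde p]\cap[M_o]^{\vir}\big),
\qquad
Z_v=\ev_*[M_v]^{\vir}\quad(v\neq o).
\]
Let $c(\Gamma)$ be the intersection number of $\prod_vZ_v$ with the product of the diagonals in $\prod_e(D\times D)$. Then the formula of J.~Li \cite{Li} reads
\begin{equation}\label{eq:deg}
G_\beta=\sum_\Gamma\frac{\prod_e w_e}{|\Aut\Gamma|}\;c(\Gamma).
\end{equation}
See also \cite{AF} for descendants, and \cite{KLR} for the formulation with connected vertices. The formula holds for each $\beta$ separately because the family maps to $X$.

Since $K_X+D=0$ and $-(K_P+D_0)=D_\infty$, the virtual dimension formula shows that, for $v\ne o$, the class $Z_v$ has complex dimension
\begin{equation}\label{eq:dim}
n-3+\ell_v+b_v,
\qquad\text{where}\quad
b_v=\begin{cases}0&\text{if $v$ has type $X$,}\\ D_\infty\cdot\beta_v&\text{if $v$ has type $P$.}\end{cases}
\end{equation}
We now determine the trees with $c(\Gamma)\neq0$.

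\subsection*{Step 1: the root}
Let $m_1,\dots,m_r$ be the weights at $o$, and put $m=\sum m_i$. By the choice of $p$, a connected genus zero curve through $\tilde p$ lies in the fibre $\pi^{-1}(p)$. So $\beta_o$ is $m$ times the fibre class, and all relative markings evaluate to $p$. Also $r\geq1$, since $\beta\neq0$.

For a multiple of the fibre class, $M_o$ is a locally trivial bundle over $D$ whose fibre is the corresponding space of maps to $(\PP^1,\infty)$. Its virtual class restricts to that of the fibre, because the obstruction space $H^1(C,\OO_C)\otimes T_pD$ in the direction of $D$ vanishes (compare \cite[\S1]{MP}). By Lemma~\ref{lem:P1}, $Z_o$ vanishes unless $d=m+r$, and in that case
\begin{equation}\label{eq:root}
Z_o=\frac1{(d-r)!}\,[(p,\dots,p)].
\end{equation}

Removing the root leaves $r$ trees, which we call \emph{branches}. By \eqref{eq:root}, $c(\Gamma)$ is $1/(d-r)!$ times a product of one factor for each branch. That factor is computed by imposing the point $p$ at the edge to the root, and the diagonal at each edge inside the branch.

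\subsection*{Step 2: the branches}
Let $T$ be a branch with $k$ vertices. It has $k-1$ inner edges and one edge to the root, so $\sum_{v\in T}\ell_v=2k-1$. Each of these $k$ edges imposes a condition of codimension $n-1$. By \eqref{eq:dim}, the factor of $T$ vanishes unless
\[
k(n-3)+(2k-1)+\sum_{v\in T}b_v=k(n-1),
\qquad\text{that is,}\qquad
\sum_{v\in T}b_v=1 .
\]
On the other hand, let $v\in T$ be a $P$-vertex. As $M_v$ is nonempty, $\pi_*\beta_v$ is a sum of classes of rational curves in $D$. So \eqref{eq:P} and the hypothesis on $D$ give
\[
b_v=D_0\cdot\beta_v+c_1(\mathcal N)\cdot\pi_*\beta_v\ \geq\ \sum_{e\ni v}w_e\ \geq\ 1 .
\]
Hence $T$ has exactly one $P$-vertex $v$, and $v$ has exactly one edge, of weight $1$. Since $T$ is connected and its edges join vertices of different types, the $i$th branch has the form
\[
o\ \overset{m_i}{\rule[0.5ex]{3em}{0.4pt}}\ (X,\beta_i)\ \overset{1}{\rule[0.5ex]{3em}{0.4pt}}\ (P,\beta_v),
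\qquad D\cdot\beta_i=m_i+1 .
\]

By \eqref{eq:dim} the class $Z_v$ has dimension $n-1$, so it is a multiple of $[D]$. If $\beta_v$ is not the fibre class, then the evaluation map $M_v\to D$ misses $p$, and $Z_v=0$. If $\beta_v$ is the fibre class, then $M_v\cong D$ and $Z_v=[D]$. In that case the $X$-vertex receives the insertion $\pt$ at its marking of order $m_i$ and the insertion $1$ at its marking of order $1$. The factor of the branch is therefore $N_{\beta_i}$.

\subsection*{Step 3: the sum}
The trees that remain correspond to unordered decompositions $\beta=\beta_1+\dots+\beta_r$ into effective classes with $D\cdot\beta_i\geq2$. The weights at the root are $m_i=D\cdot\beta_i-1$, so the condition $d=m+r$ holds automatically. The automorphisms of $\Gamma$ permute branches with equal classes. Passing to ordered decompositions, \eqref{eq:deg} becomes
\begin{align*}
G_\beta
&=\sum_{r=1}^{d}\frac1{r!\,(d-r)!}
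\sum_{\substack{\beta_1+\dots+\beta_r=\beta\\ D\cdot\beta_i\geq2}}\ \prod_{i=1}^r(D\cdot\beta_i-1)N_{\beta_i}\\
&=\frac1{d!}\,[q^\beta]\sum_{r=0}^d\binom dr(F-1)^r
\ =\ \frac1{d!}\,[q^\beta]\,F^d .
\end{align*}
This proves Proposition~\ref{prop:period}.\qed

\begin{remark}
If $D$ is disconnected, let $\pt$ in $N_\beta$ be the class of a point on any one component, and choose $p$ on that component. In Step~2, use a very general point on each component of $D$. There is one fibre class for each component, and the corresponding classes $Z_v$ add up to $[D]$. The rest is unchanged.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

This step is Lagrange inversion. Let $\phi(s)\in\Lambda[[s]]$ be obtained from $F$ by replacing each $q^\beta$ with $s^{D\cdot\beta}q^\beta$. Then $\phi=1+O(s^2)$, so $u=s/\phi(s)$ is another formal coordinate, and we can write $\log\phi=\sum_{d\geq2}h_du^d$ with $h_d\in\Lambda$. Formal residues do not depend on the coordinate, and $\phi=s/u$. Hence
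\[
d\cdot h_d=\Res\, u^{-d}\,\dd\log\phi
=\Res\, u^{-d}\Big(\frac{\dd s}{s}-\frac{\dd u}{u}\Big)
=\Res\,\frac{\phi^d\,\dd s}{s^{d+1}}
=[s^d]\,\phi^d .
\]
By Proposition~\ref{prop:period}, $h_d=\sum_{D\cdot\beta=d}(d-1)!\,G_\beta\,q^\beta$.

In the identity $\log\phi=\sum h_du^d$, the coefficient of $s^k$ involves only classes with $D\cdot\beta=k$. We may therefore set $s=1$, which gives
\[
\log F(q)=\sum_{D\cdot\beta\geq2}(D\cdot\beta-1)!\,G_\beta\,q^\beta F(q)^{-D\cdot\beta}.
\]
Thus the substitution $y^\beta=q^\beta F(q)^{-D\cdot\beta}$ sends $g(y)$ to $\log F(q)$. It follows that it sends $y^\beta e^{(D\cdot\beta)g(y)}$ to $q^\beta$, so it is the inverse $y(q)$ of the mirror map \eqref{eq:mirror}. Therefore $g(y(q))=\log F(q)$.\qed

\begin{example}
As a check, take $X=\PP^2$ and $D$ a smooth cubic. In degree $k$ one has $G_k=1/(k!)^3$. With $F=1+\sum a_kq^k$, Proposition~\ref{prop:period} gives
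\[
6=3a_1,\qquad 90=6a_2+15a_1^2,\qquad 1680=9a_3+72a_1a_2+84a_1^3 .
\]
So $F=1+2q+5q^2+32q^3+\cdots$, in agreement with \cite{GRZ}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AF} D.~Abramovich and B.~Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 519--579.

\bibitem{BGL} P.~Berglund, T.~Gr\"afnitz and M.~Lathwood, \emph{Gromov--Witten invariants and mirror symmetry for non-Fano varieties via tropical disks}, arXiv:2404.16782.

\bibitem{FTY} H.~Fan, H.-H.~Tseng and F.~You, \emph{Mirror theorems for root stacks and relative pairs}, Selecta Math. (N.S.) \textbf{25} (2019), Art.~54.

\bibitem{vGGR} M.~van Garrel, T.~Graber and H.~Ruddat, \emph{Local Gromov--Witten invariants are log invariants}, Adv. Math. \textbf{350} (2019), 860--876.

\bibitem{Gat} A.~Gathmann, \emph{Relative Gromov--Witten invariants and the mirror formula}, Math. Ann. \textbf{325} (2003), 393--412.

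\bibitem{GRZ} T.~Gr\"afnitz, H.~Ruddat and E.~Zaslow, \emph{The proper Landau--Ginzburg potential is the open mirror map}, arXiv:2204.12249.

\bibitem{GRZZ} T.~Gr\"afnitz, H.~Ruddat, E.~Zaslow and B.~Zhou, \emph{Enumerative geometry of quantum periods}, arXiv:2502.19408.

\bibitem{Joh} S.~Johnston, \emph{Quantum periods, toric degenerations and intrinsic mirror symmetry}, arXiv:2501.01408.

\bibitem{KLR} B.~Kim, H.~Lho and H.~Ruddat, \emph{The degeneration formula for stable log maps}, Manuscripta Math. \textbf{170} (2023), 63--107.

\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002), 199--293.

\bibitem{MP} D.~Maulik and R.~Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology \textbf{45} (2006), 887--918.

\bibitem{OP} A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. (2) \textbf{163} (2006), 517--560.

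\bibitem{Ton} D.~Tonkonog, \emph{String topology with gravitational descendants, and periods of Landau--Ginzburg potentials}, arXiv:1801.06921.

\bibitem{Wang} Y.~Wang, \emph{Gross--Siebert intrinsic mirror ring for smooth log Calabi--Yau pairs}, arXiv:2209.15365.

\bibitem{WY} Y.~Wang and F.~You, \emph{Gromov--Witten theory beyond maximal contacts}, arXiv:2403.17200.

\bibitem{WY26} Y.~Wang and F.~You, \emph{Gromov--Witten theory of smooth pairs via projective bundles}, arXiv:2611.40305.

\bibitem{You22} F.~You, \emph{The proper Landau--Ginzburg potential, intrinsic mirror symmetry and the relative mirror map}, Comm. Math. Phys. \textbf{405} (2024), Art.~79; arXiv:2209.15371.

\bibitem{You25} F.~You, \emph{Relative mirror symmetry for non-Fano varieties}, arXiv:2510.13027.

\end{thebibliography}

\end{document}
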